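# The toric residue mirror theorem for deformed tangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batyrev and Materov conjectured that the instanton sums of a toric Calabi–Yau complete intersection are toric residues of the Jacobian system of its mirror. This was proved by Karu and by Szenes and Vergne. We extend the theorem from Jacobian systems to arbitrary systems of Laurent polynomials, and from the tangent bundle to its deformations. We identify both sides with products in sheaf cohomology. This proves the equality of correlators proposed by Melnikov and Plesser for their (0,2) mirror map, and extends it to all nef-partitions.

## 1. Known results and new results

Batyrev and Materov [BM] made two conjectures. Conjecture 4.6 identifies a generating series of intersection numbers with a mixed toric residue. They checked it for weighted projective spaces and products of projective spaces. Conjecture 3.8 says that the residue of a mixed Hessian is a mixed volume.

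The hypersurface case of Conjecture 4.6 was proved by Borisov [Bo] and Szenes–Vergne [SV1], and the general case by Karu [K] and Szenes–Vergne [SV2]. Karu also treated non-reflexive polytopes and proved Conjecture 3.8. These theorems concern the logarithmic derivatives of a single Laurent polynomial. Geometrically, they concern the tangent bundle.

Deforming the tangent bundle leads to quantum sheaf cohomology [KS, DGKS]. For hypersurfaces, Melnikov and Plesser [MP] proposed a mirror map on such deformations and showed that it matches the principal singular loci. They asked whether toric residue methods could show that it also matches correlators, without a parameter-dependent change of basis [MP, §6, (6.1)].

Bertolini [Be] tested this in two models, up to normalisation. Lu [Lu] proved a summation formula of McOrist–Melnikov [MM1] for the ambient toric variety, when it is smooth and nef-Fano and the deformation is small. I know of no general proof of the Melnikov–Plesser identity.

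We prove the following.

* **Theorem A** extends Conjecture 4.6 to deformed tangent bundles and proves the Melnikov–Plesser identity. It holds in every dimension and codimension, allows orbifolds, and has no undetermined constant.
* **Theorem B** expands the toric residue of a system with arbitrary coefficient matrix at a regular triangulation.
* **Theorem C** extends Conjecture 3.8 to every linear system of parameters.
* **Theorem 5** gives a residue formula for the non-diagonal linear deformations, which the Melnikov–Plesser map omits. It also removes the smallness assumption from Lu's formula.

Throughout, correlators mean the sheaf-cohomological quantities defined in §2. No claim is made about their derivation from field theory.

## 2. Statements

### 2.1. Toric residues

Let $m_1,\dots,m_N\in\mathbb M=\mathbb Z^\ell$ span $\mathbb M_\mathbb R$, with $\rho=N-\ell\ge1$. Let $\deg:\mathbb M\to\mathbb Z$ be linear, with $d_i=\deg m_i>0$.

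Let $C$ be the cone generated by the $m_i$. Put $S=\mathbb C[C\cap\mathbb M]$ and $Y=\operatorname{Spec}S$, and let $I\subset S$ be the ideal spanned by interior monomials. For $a\in(\mathbb C^*)^N$ put $x_i=a_it^{m_i}$.

Let $A$ be the matrix with columns $m_i$, and put $\iota=[\mathbb M:A\mathbb Z^N]$. Let $\chi$ be an $N\times\rho$ matrix whose columns are a basis of $\ker_\mathbb Z A$, and denote its rows by $\chi_i$. A subscript set selects rows or columns, and a bar denotes the complement.

For any exact sequence $0\to\mathbb C^\rho\xrightarrow{Q}\mathbb C^N\xrightarrow{B}\mathbb C^\ell\to0$ there is a constant $c$ with
$$\det Q_K=c\,\operatorname{sgn}(K,\bar K)\det B_{\bar K}\qquad(|K|=\rho).\tag{1}$$
For $(\chi,A)$ we have $c=\pm1/\iota$. We call $Q$ *normalised* if $(Q,B)$ has the same constant as $(\chi,A)$. The rows $Q_i$ are linear forms in $\sigma\in\mathbb C^\rho$.

Choose $\xi=\sum\omega_i\chi_i\in\mathbb R^\rho$ lying in no cone generated by fewer than $\rho$ of the $\chi_i$. Put
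$$\mathcal K=\{K:\ |K|=\rho,\ \xi\in\operatorname{cone}(\chi_j:j\in K)\}.$$
By Gale duality, the sets $\tau=\bar K$ with $K\in\mathcal K$ are the maximal simplices of the regular triangulation $\mathcal T$ with heights $\omega_i$. Every regular triangulation arises this way.

For such a $\tau$ write $m_j=\sum_{i\in\tau}c^\tau_{ji}m_i$, and set
$$U_\epsilon=\Big\{a:\ |a_j|\prod_{i\in\tau}|a_i|^{-c^\tau_{ji}}<\epsilon\ \text{ for all }\tau\text{ and all }j\notin\tau\Big\}.$$
This is a connected Reinhardt domain, and it contains $(s^{\omega_i})_i$ for small $s>0$. Laurent expansion on $U_\epsilon$ is expansion at the vertex $\mathcal T$ of the secondary polytope.

Suppose that all $d_i=1$ and that $F_1,\dots,F_\ell\in S^{(1)}$ form a system of parameters. Put $J_F=\det(t_l\,\partial F_k/\partial t_l)$. The *toric residue* [C] is the unique functional $\operatorname{Res}_F$ on $I^{(\ell)}$ that kills $(F)I$ and sends $J_F$ to the normalised volume of $\operatorname{conv}(m_i)$.

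### 2.2. Correlators

Orbifolds may have generic stabilisers, and integrals are orbifold integrals. Let $Z$ be a compact complex orbifold of dimension $e$. Let $\mathcal E$ be a bundle of rank $e$ with a map $\det TZ\to\det\mathcal E$. For $\alpha_1,\dots,\alpha_e\in H^1(\mathcal E^\vee)$, define $\int_Z\alpha_1\cdots\alpha_e$ as the image of their cup product under
$$H^e(\det\mathcal E^\vee)\to H^e(K_Z)\to\mathbb C.$$
The last map is integration times a constant depending only on $e$. We fix it by $\int_{\mathbb P^e}\alpha^e=1$, where $\alpha$ is the image of $1$ under the connecting map of the dual Euler sequence.

### 2.3. The mirror theorem

Let $\Delta_1+\dots+\Delta_r\subset M_\mathbb R$ and $\nabla_1+\dots+\nabla_r\subset M^\vee_\mathbb R$ be dual nef-partitions, with $M=\mathbb Z^d$ and $r\le d$.

As in [BM, §4], choose nonzero lattice points $v_1,\dots,v_n$ of $\bigcup\Delta_j$, including all nonzero vertices. Choose a coherent star triangulation of their convex hull that uses all of them. This defines a projective toric orbifold $X$. Write $i\in I_j$, or $j=j(i)$, when $v_i\in\Delta_j$. In the same way choose points $w_\mu\in\nabla_{k(\mu)}$ and an orbifold $X^\circ$.

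Apply §2.1 to the Cayley configuration in $M\oplus\mathbb Z^r$:
$$m_i=(v_i,b_{j(i)}),\qquad m_{n+j}=(0,b_j),\qquad a_{n+j}=-1,\qquad m_*=\sum_j m_{n+j}.$$
Here $b_1,\dots,b_r$ is the standard basis, and $\xi$ is ample on $X$. The classes $\eta_j=\sum_{i\in I_j}\chi_i$ are nef. Put $f_j=1-\sum_{i\in I_j}a_it^{v_i}$.

A *deformation* of $X$ is a family of vectors $v'_i\in M_\mathbb C$ such that those indexed by any maximal cone form a basis. Deformations $w'_\mu\in M^\vee_\mathbb C$ of $X^\circ$ are defined likewise. The two are *compatible* if
$$\langle v_i,w_\mu\rangle=-\delta_{j(i)k(\mu)}\quad\Longrightarrow\quad\langle v'_i,w'_\mu\rangle=-\delta_{j(i)k(\mu)}.\tag{2}$$
For $r=1$, the rank $d$ matrix $(\langle v'_i,w'_\mu\rangle)$ is the matrix $b$ of [MP, §3], and (2) is their condition (3.15). Their mirror map transposes this matrix.

**The A side.** Let $B$ be obtained from $A$ by replacing each $v_i$ with $v_i'$, and let $Q$ be normalised. Put $E_j=\sum_{i\in I_j}Q_i=-Q_{n+j}$.

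For $\beta\in\mathbb Z^\rho$ put $\beta_i=\chi_i\cdot\beta$ and $a^\beta=\prod_{i\le n}a_i^{\beta_i}$. The Morrison–Plesser space $X_\beta$ is obtained from the Cox presentation of $X$ by replacing the $i$-th coordinate with $\max(\beta_i+1,0)$ copies $z_{ik}$. It carries the bundle defined by
$$0\to\mathcal O^\rho\xrightarrow{\ \sigma\mapsto(Q_i(\sigma)z_{ik})\ }\bigoplus_{i,k}\mathcal O(D_{ik})\to\mathcal E_\beta\to0.\tag{3}$$
Comparison with the usual Euler sequence identifies $\det TX_\beta$ with $\det\mathcal E_\beta$. The dual of (3) sends linear forms in $\sigma$ to $H^1(\mathcal E_\beta^\vee)$.

This defines $\int_{X_\beta}H$ for polynomials $H(\sigma)$. Terms of degree other than $\dim X_\beta$ contribute zero, as does an empty $X_\beta$. Put
$$\Phi_\beta=\prod_jE_j^{\eta_j\cdot\beta}\prod_{i\le n,\ \beta_i<0}Q_i^{-\beta_i-1}.\tag{4}$$
If $X_\beta\neq\emptyset$, then $\beta$ lies in the Mori cone, so $\Phi_\beta$ is a polynomial. These are the A/2 correlators of [KS, DGKS], with the quantum restriction factor of [MM2].

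**The B side.** The polynomial $f_j$ is a section of $\mathcal L_j=\mathcal O(\sum_{k(\mu)=j}D_\mu)$ on $X^\circ$. In Cox coordinates, its monomial $t^v$ becomes $\prod_\mu z_\mu^{\langle v,w_\mu\rangle+\delta_{jk(\mu)}}$. Let $Z=\{f_1=\dots=f_r=0\}\subset X^\circ$, and put
$$d'f_j=-\sum_{i\in I_j}a_it^{v_i}v'_i,\qquad \varphi_{j\mu}=z_\mu^{-1}\big(\delta_{jk(\mu)}f_j+\langle d'f_j,w'_\mu\rangle\big).$$
By (2), $\varphi_{j\mu}$ is a polynomial. In the undeformed case it is $\partial f_j/\partial z_\mu$.

Let $Q^\circ$ parametrise the space of linear relations among the $w'_\mu$. Let $\mathcal F$ be the middle cohomology of the complex
$$\mathcal O_Z^{\rho^\circ}\xrightarrow{(Q^\circ_\mu z_\mu)}\bigoplus_\mu\mathcal O_Z(D_\mu)\xrightarrow{\ \varphi\ }\bigoplus_j\mathcal L_j|_Z .$$
It is a deformation of $TZ$. When $\varphi$ is onto, let $\kappa_i\in H^1(Z,\mathcal F)$ be the image of the monomial $-a_it^{v_i}$ of $f_{j(i)}$ under the connecting map.

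Over the torus, the map $(\zeta_\mu)\mapsto\sum(\zeta_\mu/z_\mu)w'_\mu$ identifies $\mathcal F$ with the annihilator of the $d'f_j$ in $M^\vee_\mathbb C$. Define volume forms $\Omega$ on $TZ$ and $\Omega'$ on $\mathcal F$ by
$$\Omega\wedge df_1\wedge\dots\wedge df_r=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d},\qquad \Omega'\wedge d'f_1\wedge\dots\wedge d'f_r=e_1\wedge\dots\wedge e_d,$$
where $e_1,\dots,e_d$ is the basis of $M$. The B/2 correlators are those of §2.2 for $\mathcal E=\mathcal F^\vee$ and the map $\Omega\otimes\Omega'$.

Finally, put $F=-Bx$. Explicitly, $(F_1,\dots,F_d)=\sum_jt_{d+j}\,d'f_j$ and $F_{d+j}=t_{d+j}f_j$.

**Theorem A.** *Let $v'$ be any deformation of $X$. There is $\epsilon>0$ such that the following hold for $a\in U_\epsilon$, with absolutely convergent series.*

*(i) $F$ is a system of parameters. For every homogeneous polynomial $P$ of degree $d$,*
$$\sum_\beta a^\beta\int_{X_\beta}P(Q_1,\dots,Q_n)\,\Phi_\beta=(-1)^d\operatorname{Res}_F\big(t^{m_*}P(x_1,\dots,x_n)\big).$$

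*(ii) Let $w'$ be a compatible deformation of $X^\circ$. Then $Z$ is a smooth orbifold, $\mathcal F$ is a bundle of rank $d-r$, and $\Omega\otimes\Omega'$ extends to $Z$ without zeros or poles. For every homogeneous polynomial $P$ of degree $d-r$,*
$$\int_ZP(\kappa_1,\dots,\kappa_n)=\sum_\beta a^\beta\int_{X_\beta}P(Q_1,\dots,Q_n)\,E_1\cdots E_r\,\Phi_\beta .$$

For $v'=v$, part (i) is [BM, Conjecture 4.6]. For $r=1$ and $d=4$, part (ii) is [MP, (6.1)].

*Example.* Take $d=r=1$, $v=(1,-1)$, $v'=(\gamma_1,-\gamma_2)$ and $q=a_1a_2$. Then $(Q_1,Q_2)=(\gamma_2\sigma,\gamma_1\sigma)$. For $P=1$, part (ii) reads
$$\sum_{x+y=1,\ xy=q}\frac1{(x-y)(\gamma_1x-\gamma_2y)}=\sum_{b\ge0}\frac{(\gamma_1+\gamma_2)^{2b+1}}{(\gamma_1\gamma_2)^{b+1}}\,q^b.$$
Both sides equal $(\gamma_1+\gamma_2)/(\gamma_1\gamma_2-(\gamma_1+\gamma_2)^2q)$.

### 2.4. Arbitrary polytopes

In the next two theorems, $m_1,\dots,m_N$ is any configuration as in §2.1 with all $d_i=1$. We take a complex $\ell\times N$ matrix $B$ and put $F=Bx$. Karu's setting is $B=A$.

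**Theorem B.** *Suppose $\det B_\tau\ne0$ for all maximal simplices $\tau$ of $\mathcal T$. Choose $\mu\in\mathbb C^\ell$ such that no vector $B_\tau^{-1}\mu$ has a zero entry. Then on some $U_\epsilon$ the $F_k$ form a system of parameters, and for $t^m\in I^{(\ell)}$,*
$$\operatorname{Res}_F(t^m)=\sum_{u\in\mathbb Z^N,\ Au=m}a^{-u}\sum_\tau\frac{\operatorname{sgn}\det A_\tau}{\det B_\tau}\Big[\prod_{j\notin\tau}y_j^{-u_j}\Big]\prod_{i\in\tau}y_i^{u_i-1}.$$
*Here $y_\tau=B_\tau^{-1}(\mu-B_{\bar\tau}y_{\bar\tau})$, and the bracket extracts a Taylor coefficient at $y_{\bar\tau}=0$.*

**Theorem C.** *Let $F=Bx$ be any system of parameters, with $\ell\ge2$. Let $A'$ be an $\ell\times N$ matrix whose row space contains $(1,\dots,1)$. Suppose $\det A'_R=0$ whenever the points indexed by $R$ lie in a facet of $C$. Then*
$$\operatorname{Res}_F\det\big(B\operatorname{diag}(x)A'^{\,T}\big)=\sum_\tau\operatorname{sgn}(\det A_\tau)\det A'_\tau .$$
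*In particular, suppose $\operatorname{conv}(m_i)$ is a Cayley polytope $\Delta_1*\dots*\Delta_r$ with $\ell=d+r$. For $k\in\mathbb Z_{>0}^r$ with $|k|=\ell$, let $J_F^k$ be the component of $J_F$ of multidegree $k$. Then*
$$\operatorname{Res}_F(J_F^k)=d!\,V(\Delta_1[k_1-1],\dots,\Delta_r[k_r-1]),$$
*where $V$ is the Euclidean mixed volume and brackets denote repetition.*

## 3. Residues of sections

We use the virtual residue of Chang and Li [CL], which extends the Grothendieck residue [GH, Ch. 5]. Gaussian localisation for it appears in [Li]. We include a proof of the properties we need.

Let $\mathcal X$ be a complex orbifold of dimension $N$, and $\mathcal V$ a holomorphic bundle of rank $N$. Let $s$ be a holomorphic section with compact zero set $Z$, and let $\psi:\det T\mathcal X\to\det\mathcal V$ be holomorphic.

**Lemma 1.** *There is a number $\mathrm R_s(\psi)$, linear in $\psi$ and invariant under isomorphisms, with the following properties.*

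*(R1) If $g:\mathcal V\to\mathcal V'$ is a map of rank $N$ bundles and $gs$ has compact zero set, then $\mathrm R_s(\psi)=\mathrm R_{gs}(\det g\circ\psi)$.*

*(R2) $\mathrm R_s(\psi)$ is continuous in $(s,\psi)$ as long as the zeros stay in a fixed compact set.*

*(R3) Suppose $Z$ is smooth of dimension $e<N$, with normal bundle $\mathcal N$, and $ds:\mathcal N\to\mathcal V|_Z$ is fibrewise injective with cokernel $\mathcal E$. Define $\psi_Z:\det TZ\to\det\mathcal E$ by*
$$\psi(y\wedge\nu)=\psi_Z(y)\wedge ds(\nu)\qquad(y\in\det TZ,\ \nu\in\det\mathcal N).$$
*For a holomorphic function $h$ vanishing on $Z$, let $[h]\in H^1(Z,\mathcal E^\vee)$ be the image of $dh\in H^0(\mathcal N^\vee)$ under the connecting map. Then*
$$\mathrm R_s(h_1\cdots h_e\,\psi)=\int_Z[h_1]\cdots[h_e].$$
*In particular, if all zeros are simple, then $\mathrm R_s(\psi)=\sum_{p\in Z}|\mathrm{Aut}\,p|^{-1}(\psi/\det ds)(p)$.*

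*Proof.* Work in the graded-commutative algebra $\bigoplus A^{0,q}(\wedge^p\mathcal V^\vee)$, graded by $q-p$. Its differential $\bar\partial_s$ is $\bar\partial$ plus contraction with $s$. For compactly supported $\alpha$, let $\int\psi\alpha$ be the integral of the $(N,N)$ component of $\alpha$ paired with $\psi$. By Stokes' theorem, this vanishes on $\bar\partial_s$ of compactly supported elements.

Choose a Hermitian metric and put $\bar s=\langle\,\cdot\,,s\rangle$. Off $Z$, the element $\bar\partial_s\bar s=|s|^2+\bar\partial\bar s$ is invertible, and $u=\bar s/\bar\partial_s\bar s$ satisfies $\bar\partial_su=1$. Let $\phi$ be a compactly supported function equal to $1$ near $Z$. Then $T=1-\bar\partial_s((1-\phi)u)$ has compact support. Define
$$\mathrm R_s(\psi)=c_N\int\psi T,$$
where the constant $c_N$ is fixed below.

If $T'=1-\bar\partial_s\eta$ is another compactly supported element of degree zero, then $T-TT'=\bar\partial_s(T\eta)$. The same holds with $T$ and $T'$ exchanged. Hence any such $T'$ gives the same number. Pulling back along $g$ proves (R1), and the formula for $T$ proves (R2).

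For (R3), the components of $s$ generate the ideal of $Z$. A partition of unity gives smooth sections $\gamma_k$ of $\mathcal V^\vee$ with $\gamma_k(s)=h_k$. So $h_k$ is $\bar\partial_s$-cohomologous to $\alpha_k=-\bar\partial\gamma_k$. Along $Z$ the section $\gamma_k$ lifts $dh_k$, so $\alpha_k|_Z$ takes values in $\mathcal E^\vee$ and represents $-[h_k]$. Also $\exp(-\bar\partial_s\bar s/\epsilon^2)$ is cohomologous to $1$. Therefore, for every $\epsilon>0$,
$$\mathrm R_s(h_1\cdots h_e\psi)=c_N\int\psi\,T\,\alpha_1\cdots\alpha_e\,e^{-|s|^2/\epsilon^2}e^{-\bar\partial\bar s/\epsilon^2}.$$

Let $\epsilon\to0$. Only a neighbourhood of $Z$ contributes. There $T=1$, and only the $(N-e)$-th term of the last exponential has the required degree. This term carries the factor $\epsilon^{-2(N-e)}$.

Take normal coordinates $w_l$ and put $\nu_l=\partial s/\partial w_l$. Let $\Gamma$ be the Gram determinant of the $\nu_l$. The function $\epsilon^{-2(N-e)}e^{-|s|^2/\epsilon^2}$ tends to $\pi^{N-e}\Gamma^{-1}\delta(w)$. Along $Z$ we have $\bar\partial\bar s=\sum d\bar w_l\,\langle\,\cdot\,,\nu_l\rangle$. Its top power contains every $d\bar w_l$, so only the restrictions $\alpha_k|_Z$ matter. These annihilate the $\nu_l$, so pairing with $\psi$ produces a factor $\Gamma$, which cancels $\Gamma^{-1}$.

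This proves (R3) up to a nonzero constant depending only on $N$ and $e$. Choose $c_N$ so that the constant is $1$ for $e=0$. For general $e$, consider
$$\mathcal X=\mathbb P^e\times\mathbb C\times\mathbb C^{N-e-1},\qquad s=(\sigma z_0,\dots,\sigma z_e,w),\qquad h_k=\sigma,$$
with $\psi$ given by the Euler sequence. The right side of (R3) is $1$. Replace $\sigma z_i$ by $(\sigma-\lambda_i)z_i$ with distinct $\lambda_i$. The left side becomes $\sum_i\lambda_i^e/\prod_{j\ne i}(\lambda_i-\lambda_j)=1$. By (R2), the constant is $1$. ∎

Let $\hat Y\to Y$ be any proper birational toric morphism from a toric orbifold. For $h\in I$, the form $h\,dt/t$ is holomorphic on $\hat Y$.

**Lemma 2.** *Let all $d_i=1$, let $F$ be a system of parameters of degree one, and let $h\in I^{(\ell)}$. For generic $\mu\in\mathbb C^\ell$,*
$$\operatorname{Res}_F(h)=\mathrm R_F(h\,dt/t)=\sum_{F(t)=\mu}h(t)/J_F(t).$$

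*Proof.* The map $F:\hat Y\to\mathbb C^\ell$ is proper, and its degree is the normalised volume. Its generic fibre is reduced and lies in the torus. So the sum equals $\mathrm R_{F-\mu}(h\,dt/t)$.

This function of $\mu$ is continuous and homogeneous of degree $0$, hence constant. If $h=F_kh'$ with $h'\in I$, it equals $\mu_k\mathrm R_{F-\mu}(h'\,dt/t)$, which vanishes at $\mu=0$. If $h=J_F$, it is the degree of $F$. These are the defining properties of $\operatorname{Res}_F$. ∎

## 4. The expansion theorem

The Gale dual form of the mirror equations is used in [SV1] and [MP, §4]. We allow these equations to be nonlinear and add lower-order terms, which play the role of equivariant parameters. The solutions then separate into groups indexed by the maximal simplices.

Keep the notation of §2.1. Let $Q_i\in\mathbb C[\sigma_1,\dots,\sigma_\rho]$ have degree at most $d_i$. Let $\bar Q_i$ be its part of degree $d_i$, which may be zero.

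* $Q$ is *admissible* if, for each $K\in\mathcal K$, the $\bar Q_j$ with $j\in K$ have no common zero other than $0$.
* An admissible $Q$ is *general* if, for each $K\in\mathcal K$, the common zeros of the $Q_j$ with $j\in K$ are simple and no other $Q_i$ vanishes at them.

If $Q$ is general, Bézout's theorem gives $\prod_{j\in K}d_j$ such zeros $p$ for each $K$. Put $\varepsilon_K=\operatorname{sgn}\det\chi_K$. For $H\in\mathbb C[\sigma,Q_1^{-1},\dots,Q_N^{-1}]$ define
$$\langle H\rangle=\sum_{K\in\mathcal K}\varepsilon_K\sum_{Q_K(p)=0}\operatorname{res}_pH.$$
Here $\operatorname{res}_pH$ is the coefficient of $\prod_{j\in K}y_j^{-1}$ in $H/\det(\partial Q_K/\partial\sigma)$, expanded in the local coordinates $y_j=Q_j$.

On $\mathbb C^\rho\times Y$ consider the $N$ functions
$$G_i=Q_i(\sigma)-a_it^{m_i}.$$
By Laplace expansion and (1), their Jacobian with respect to $(\sigma,\log t)$ is a fixed sign times
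$$J=\sum_{|K|=\rho}\varepsilon_K|\det A_{\bar K}|\,\det\frac{\partial Q_K}{\partial\sigma}\prod_{i\notin K}x_i,\qquad\text{where }\ \varepsilon_K|\det A_{\bar K}|=\iota\det\chi_K.\tag{5}$$
For $h\in I[\sigma]$, define $\operatorname{Res}_G(h)$ as this sign times $\mathrm R_G(h\,d\sigma\wedge dt/t)$, computed on $\mathbb C^\rho\times\hat Y$. It equals $\sum h/J$ when all zeros are simple and have $t$ in the torus.

**Theorem 3.** *Let $Q$ be admissible. There is $\epsilon>0$, independent of the lower-order terms of $Q$, such that the following hold.*

*(a) For $a\in U_\epsilon$, the forms $\bar Q_i-x_i$ vanish simultaneously only at the origin of $\mathbb C^\rho\times Y$.*

*(b) $\operatorname{Res}_G(h)$ is rational and holomorphic in $a\in U_\epsilon$ and the lower-order coefficients of $Q$. It vanishes for $h\in(G)I[\sigma]$.*

*(c) If $Q$ is general, $P\in\mathbb C[\sigma]$ and $t^m\in I$, then on $U_\epsilon$*
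$$\operatorname{Res}_G(Pt^m)=\sum_{u\in\mathbb Z^N,\ Au=m}a^{-u}\Big\langle P\prod_iQ_i^{u_i-1}\Big\rangle .$$

*Proof.* (a) Let $R$ be an index set contained in no simplex of $\mathcal T$. For some $\tau$ we can write $\sum_{j\in R}m_j=\sum_{i\in\tau}c_im_i$ with all $c_i\ge0$. Since $R\not\subset\tau$, for $a\in U_\epsilon$ with $\epsilon\le1$ we have
$$\prod_{j\in R}|x_j|\le\epsilon\prod_{i\in\tau}|x_i|^{c_i}.\tag{6}$$
This holds on the torus, and hence on $Y$ by continuity.

A common zero with $\sigma=0$ has all $x_i=0$, so it is the origin. Any other common zero can be scaled to have $|\sigma|=1$. Suppose such zeros exist for a sequence $\epsilon\to0$, and let $\sigma_\infty$ be a limit point. By (6), the set $\{i:\bar Q_i(\sigma_\infty)\ne0\}$ lies in a simplex. This contradicts admissibility.

(b) By (a) and homogeneity, the zeros of $G$ are bounded, locally uniformly in the parameters. So $\operatorname{Res}_G(h)$ is defined and continuous. On a Zariski open dense set of parameters, the zeros are simple and lie over the torus, and there $\sum h/J$ is a rational function. Riemann's extension theorem gives holomorphy.

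For generic constants $\lambda$ we have $\operatorname{Res}_{G-\lambda}(G_ih)=\lambda_i\operatorname{Res}_{G-\lambda}(h)$. Letting $\lambda\to0$ gives the last claim.

(c) Laurent expansions on $U_\epsilon$ are unique, so we may shrink $\epsilon$ depending on $Q$.

*Step 1: an upper bound for the number of zeros.* The ring $S[\sigma]$ is Cohen–Macaulay by Hochster's theorem. By (a), the leading forms of the $G_i$ are a regular sequence. The triangulation shows that the Hilbert series of $S[\sigma]$ has leading term
$$(1-z)^{-N}\sum_\tau|\det A_\tau|\Big/\prod_{i\in\tau}d_i$$
at $z=1$. Hence the number of zeros of $G$ on $\mathbb C^\rho\times Y$ is at most
$$\sum_\tau|\det A_\tau|\prod_{j\notin\tau}d_j.\tag{7}$$

*Step 2: construction of all the zeros.* Fix $K=\bar\tau\in\mathcal K$ and a zero $p$ of $Q_K$. Take a small closed polydisc about $p$ in the coordinates $y_j=Q_j$, $j\in K$, on which the other $Q_i$ do not vanish. Since $Q$ is general, these polydiscs can be taken disjoint as $(K,p)$ varies.

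On this polydisc, the equations $a_it^{m_i}=Q_i(\sigma)$ for $i\in\tau$ have $|\det A_\tau|$ holomorphic solutions $t_\nu(\sigma)$. The remaining equations are
$$y_j=a_jt_\nu^{m_j}\qquad(j\in K).$$
By the definition of $U_\epsilon$, their right sides and the first derivatives of these are $O(\epsilon)$. So for small $\epsilon$ there is exactly one solution for each $\nu$, and it is simple. We have found as many zeros as (7) allows, so there are no others.

*Step 3: summation.* At such a zero, a Schur complement gives
$$J=\varepsilon_K|\det A_\tau|\prod_{i\in\tau}Q_i\cdot\det\frac{\partial(Q_j-a_jt_\nu^{m_j})_{j\in K}}{\partial\sigma}.$$
We use Cauchy's formula in the form underlying Lagrange–Good inversion. The value of $Pt^m/J$ at this zero is
$$\frac{\varepsilon_K}{|\det A_\tau|}\,\frac1{(2\pi i)^\rho}\oint\frac{P\,t_\nu^m\,d\sigma}{\prod_{i\in\tau}Q_i\,\prod_{j\in K}(Q_j-a_jt_\nu^{m_j})},$$
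where the integral is over the distinguished boundary of the polydisc, oriented by the $y_j$. On that boundary we have the uniformly convergent expansion
$$(Q_j-a_jt_\nu^{m_j})^{-1}=\sum_{u_j\le0}a_j^{-u_j}\,t_\nu^{-u_jm_j}\,Q_j^{u_j-1}.$$

Put $m'=m-\sum_{j\in K}u_jm_j$. If $m'=\sum_{i\in\tau}u_im_i$ with integers $u_i$, the average of $t_\nu^{m'}$ over $\nu$ is $\prod_{i\in\tau}(Q_i/a_i)^{u_i}$. Otherwise the average is $0$. So the zeros near $p$ contribute
$$\varepsilon_K\sum_{Au=m,\ u_K\le0}a^{-u}\operatorname{res}_p\Big(P\prod_iQ_i^{u_i-1}\Big).$$
The restriction $u_K\le0$ can be dropped, because the residue vanishes when it fails. Summing over $(K,p)$ proves (c). ∎

**Proof of Theorem B.** Let $Q$ be a normalised parametrisation of $\ker B$. By (1), it is admissible. By Theorem 3(a), $F=Bx$ is a system of parameters. Equations (1) and (5) and the Cauchy–Binet formula give
$$J=\iota^{-1}\sum_{|R|=\ell}\det A_R\det B_R\prod_{i\in R}x_i=\iota^{-1}J_F.$$
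The zeros of $Q(\sigma)+\lambda-x$ correspond bijectively to the solutions of $Bx=B\lambda$. By Lemma 2 and continuity, for every $\lambda\in\mathbb C^N$,
$$\operatorname{Res}_{Q+\lambda-x}(h)=\iota\operatorname{Res}_{Bx}(h)\qquad(h\in I^{(\ell)}).\tag{8}$$

Choose $\lambda$ with $B\lambda=\mu$. Then $y=Q+\lambda$ is general and satisfies $By=\mu$. Apply Theorem 3(c), and note that $\varepsilon_K/(\iota\det Q_K)=\operatorname{sgn}(\det A_\tau)/\det B_\tau$ by (1). ∎

## 5. The A side

We now allow non-diagonal deformations. Residue formulas for the corresponding correlators were proposed on physical grounds in [CGJS].

Let $\mathbb G$ be a diagonalisable group with $\iota_X$ components and identity component $(\mathbb C^*)^\rho$. Let it act on $V_1\oplus\dots\oplus V_n$ by a character on each block $V_i$. Put $d_i=\dim V_i$, and let $\chi_i\in\mathbb Z^\rho$ be the weight of $V_i$. Assume that the weights lie in an open half-space.

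Choose $\xi$ and define $\mathcal K$ as in §2.1. Let $X$ be the compact orbifold
$$X=\big[\{z:\ \text{there is }K\in\mathcal K\text{ with }z_j\ne0\text{ for all }j\in K\}\,/\,\mathbb G\big].$$
Let $\mathcal V$ be the bundle on $X$ associated with $\bigoplus V_i$.

Let $\mathsf M_i(\sigma)\in\operatorname{End}V_i$ be linear in $\sigma$, and put $Q_i=\det\mathsf M_i$. The map
$$\mathcal O^\rho\to\mathcal V,\qquad\sigma\mapsto(\mathsf M_i(\sigma)z_i)_i$$
is fibrewise injective exactly when $Q$ is admissible. Assume this, and let $\mathcal E$ be the cokernel. Define $X_\beta$ and $\mathcal E_\beta$ by taking $\max(\beta_i+1,0)$ copies of $(V_i,\mathsf M_i)$. When all $d_i=1$, this is (3).

On $X\times\mathbb C^\rho$, the usual Euler sequence gives an isomorphism $\psi:\det T(X\times\mathbb C^\rho)\to\det\mathcal V$. For $\lambda_i\in\operatorname{End}V_i$ put
$$s_\lambda=\big((\mathsf M_i(\sigma)+\lambda_i)z_i\big)_i,\qquad Q_i^\lambda=\det(\mathsf M_i+\lambda_i),\qquad \mathcal R_\lambda(H)=\mathrm R_{s_\lambda}(H(\sigma)\psi).$$
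At a zero of $s_\lambda$ we have $Q^\lambda_K(\sigma)=0$ for some $K\in\mathcal K$. So the zeros are bounded, locally uniformly in $\lambda$, and $\mathcal R_\lambda(H)$ is continuous. Define $\mathcal R^\beta_\lambda$ in the same way on $X_\beta$, using $\lambda_i$ on every copy of $V_i$.

For generic $\lambda$, the system $Q^\lambda$ is general. Indeed, by Sard's theorem the map $\sigma\mapsto(\mathsf M_i(\sigma)+\lambda_i)_i$ is transverse to every product of rank strata. Hence at most $\rho$ determinants vanish at any point, and where $\rho$ of them vanish their differentials are independent.

**Lemma 4.** *For every polynomial $H$ we have $\mathcal R_0^\beta(H)=\int_{X_\beta}H$. If $Q^\lambda$ is general, then*
$$\mathcal R^\beta_\lambda(H)=\iota_X^{-1}\Big\langle H\prod_{\beta_i\ge0}(Q_i^\lambda)^{-\beta_i-1}\Big\rangle,$$
*where the bracket is formed with $Q^\lambda$.*

*Proof.* Since $X_\beta$ is an orbifold of the same kind as $X$, it suffices to prove the first claim for $X$. The zero set of $s_0$ is $X\times\{0\}$, and $ds_0$ has cokernel $\mathcal E$. So (R3) gives the claim when $H$ is homogeneous of degree $\dim X$. For $H$ homogeneous of degree $k$, the substitution $\sigma\mapsto c\sigma$ and (R1) give $\mathcal R_0(H)=c^{k-\dim X}\mathcal R_0(H)$. So all other degrees give zero.

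For the second claim, begin with $\beta=0$. Let $p$ be a zero of $Q^\lambda_K$. For $j\in K$, the matrix $\mathsf M_j(p)+\lambda_j$ has corank one, because $dQ_j^\lambda(p)\ne0$. The other blocks are invertible at $p$. So exactly one zero of $s_\lambda$ lies over $p$: the vector $z_j$ spans the kernel for $j\in K$, and $z_i=0$ for $i\notin K$. Its stabiliser has order $\iota_X|\det\chi_K|$.

For $j\in K$, choose source and target bases of $V_j$ with the same volume, such that $z_j$ is the first source vector and
$$\mathsf M_j(p)+\lambda_j=\operatorname{diag}(0,\Lambda_j).$$
Then $dQ_j^\lambda(p)=\det\Lambda_j\cdot d(\mathsf M_j)_{11}$. Use the chart in which the first coordinate of each $z_j$, $j\in K$, equals $1$. In the frame of $\mathcal V$, list the first vectors of these blocks last. Then $ds_\lambda$ is block triangular, and at the zero
$$\psi=\det\chi_K,\qquad\det ds_\lambda=\prod_{i\notin K}Q_i^\lambda\cdot\det\frac{\partial Q^\lambda_K}{\partial\sigma}.$$
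The formula now follows from (R3) for simple zeros.

For general $\beta$, apply this case to $X_\beta$, using independent generic shifts $\lambda_{ik}$ near $\lambda_i$ on the copies of $V_i$. Only sets $K$ with $\beta_j\ge0$ for all $j\in K$ occur. For such $K$, the terms are the Grothendieck residues at the common zeros of the $\rho$ functions $\prod_kQ_j^{\lambda_{jk}}$, $j\in K$.

As $\lambda_{ik}\to\lambda_i$, these zeros converge to the points $p$. By continuity of sums of Grothendieck residues [GH, Ch. 5, §1], their contributions converge to the stated $\operatorname{res}_p$. For the remaining $K$, the stated residues vanish, since one of the poles is absent. ∎

Now let $X$ be a projective toric orbifold in its Cox presentation, with $\xi$ ample. Let $\eta_1,\dots,\eta_r\in\mathbb Z^\rho$ be nef classes with $\sum\eta_j=\sum d_i\chi_i=-K_X$. Let $E_1,\dots,E_r$ be any polynomials in $\sigma$ of degree at most one, and define $\Phi_\beta$ by (4). Put
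$$\chi_{n+j}=-\eta_j,\qquad d_{n+j}=1,\qquad Q_{n+j}=-E_j,\qquad a_{n+j}=-1.$$

Let $m_1,\dots,m_{n+r}$ be a configuration with relation matrix $\chi$ and degrees $d_i$, and put $m_*=\sum_jm_{n+j}$. For example, take the images of the basis vectors in $\mathbb Z^{n+r}/\chi\mathbb Z^\rho$. In the setting of §2.3 we take the Cayley configuration. We need two facts.

*The new weights leave $\xi$ generic and do not change $\mathcal K$.* Suppose $\xi$ is a nonnegative combination of some old weights and some of the $-\eta_j$. Adding a nef class to $\xi$, we find an ample class that is a nonnegative combination of the same old weights. Since the polytope of an ample class is simple, at least $\rho$ old weights occur.

It follows that all the $m_{n+j}$ belong to every maximal simplex, so they are linearly independent. Since $U_\epsilon$ is invariant under $a_i\mapsto a_it^{m_i}$, it meets the slice $a_{n+j}=-1$.

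*The point $m_*$ is interior to $C$.* Let $l$ be a linear function that is nonnegative on $C$ and vanishes at $m_*$. Then all $l(m_{n+j})=0$, so $\sum_{i\le n}l(m_i)\chi_i=0$. The old weights lie in an open half-space, so $l=0$.

**Theorem 5.** *For every polynomial $P(\sigma)$ and every $a\in U_\epsilon$ with $a_{n+j}=-1$,*
$$\sum_\beta a^\beta\int_{X_\beta}P\,\Phi_\beta=(-1)^r\iota_X^{-1}\operatorname{Res}_G(P\,t^{m_*}).$$
*In particular, the series converges to a rational function.*

*Proof.* Shift the $\mathsf M_i$ by generic matrices $\lambda_i$ and the $E_j$ by generic constants. Then Theorem 3(c) applies. The solutions of $Au=m_*$ are
$$u_i=-\beta_i\quad(i\le n),\qquad u_{n+j}=1+\eta_j\cdot\beta,\qquad\beta\in\mathbb Z^\rho.$$
The index $n+j$ contributes the factor $(-1)^{u_{n+j}}(-E_j)^{u_{n+j}-1}=-E_j^{\eta_j\cdot\beta}$.

If $X_\beta$ is empty, every $K$ contains an index $j$ with $\beta_j<0$, and the coefficient of $a^\beta$ vanishes. Otherwise, Lemma 4 shows that this coefficient is $(-1)^r\iota_X\mathcal R^\beta_\lambda(P\Phi_\beta^\lambda)$, where $\Phi^\lambda_\beta$ is formed from the shifted polynomials.

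Let the shifts tend to zero. The Laurent coefficients are continuous by Theorem 3(b). By Lemma 4, $\mathcal R^\beta_\lambda(P\Phi^\lambda_\beta)$ tends to $\int_{X_\beta}P\Phi_\beta$. ∎

**Proof of Theorem A(i).** Here $\iota_X=\iota$. The definition of a deformation gives $\det B_\tau\ne0$ for all $\tau$, so $Q$ is admissible and $F$ is a system of parameters. By Theorem 3(b), we may replace $P(Q(\sigma))$ by $P(x)$ inside $\operatorname{Res}_G$. By Theorem 5 and (8), the series equals $(-1)^r\operatorname{Res}_{Bx}(t^{m_*}P(x))$. Finally, $F=-Bx$ gives $\operatorname{Res}_{Bx}=(-1)^{d+r}\operatorname{Res}_F$. ∎

**Corollary 6** (the McOrist–Melnikov formula). *Let $X$ be a smooth projective toric variety with $-K_X$ nef, and let $\mathcal E$ be any bundle as above. Put $y_k=\prod_iQ_i^{\chi_{ik}}$. For generic $q$ near the large radius limit,*
$$\sum_\beta q^\beta\int_{X_\beta}P\prod_{\beta_i<0}Q_i^{-\beta_i-1}=\sum_{y(\sigma)=q,\ \prod Q_i\ne0}\frac{P(\sigma)}{\prod_iQ_i\cdot\det(\partial\log y_k/\partial\sigma_l)}.$$

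*Proof.* Apply Theorem 5 with $r=1$, $\eta_1=-K_X$, $E_1=1$ and $\mathbb M=\mathbb Z^{n+1}/\chi\mathbb Z^\rho$. Put $q_k=\prod_{i\le n}a_i^{\chi_{ik}}$.

The last equation is $t^{m_*}=1$. Since $m_*$ is interior, it forces $t$ into the torus. So the zeros of $G$ correspond bijectively to the points in the sum. They are simple for generic $q$. By (5) and Cauchy–Binet, $-J$ equals the displayed denominator at these points. ∎

## 6. The B side: proof of Theorem A(ii)

Shrink $\epsilon$ so that both $F$ and the undeformed system $-Ax$ are systems of parameters.

Let $\hat Y$ be the total space of $\bigoplus\mathcal L_j^{-1}$ over $X^\circ$, with fibre coordinates $p_j$. Its fan has rays $(w_\mu,b_{k(\mu)})$ and $(0,b_k)$. By the duality of Cayley cones [BB], its support is $C^\vee$. So $\hat Y\to Y$ is proper and birational. In Cox coordinates, $t^{m_*}=\prod_\mu z_\mu\prod_jp_j$.

The vertex monomials of $\Delta_j$ generate $\mathcal L_j$. Hence the fibre of $\hat Y$ over the origin is $\{p=0\}$. This is also the zero set of $F$ on $\hat Y$.

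**A section of a bundle on $\hat Y$.** Put $E_j^\circ=\sum_{k(\mu)=j}Q^\circ_\mu$, and define
$$\mathcal V=\Big\{(\omega_\mu,\omega_j)\in\bigoplus_\mu\mathcal O(-D_\mu)\oplus\bigoplus_j\mathcal L_j:\ \sum_\mu Q^\circ_\mu z_\mu\omega_\mu=\sum_jE_j^\circ p_j\omega_j\Big\}.$$
In the chart of a maximal cone $\tau^\circ$ of $X^\circ$, the $\omega_\mu$ with $\mu\in\tau^\circ$ and the $\omega_j$ are fibre coordinates, by (1). So $\mathcal V$ is a bundle of rank $d+r$. It is a deformation of the cotangent bundle of $\hat Y$.

Since $\sum_\mu Q_\mu^\circ z_\mu\varphi_{j\mu}=E_j^\circ f_j$, the formulas
$$W_\mu=\sum_jp_j\varphi_{j\mu},\qquad W_j=f_j$$
define a section $W$ of $\mathcal V$.

Define $g:\mathcal V\to(M_\mathbb C\oplus\mathbb C^r)\otimes\mathcal O$ by $g(\omega)=(y,y')$, where
$$y'_j=p_j\omega_j,\qquad\langle y,w'_\mu\rangle=z_\mu\omega_\mu-y'_{k(\mu)}.$$
The equation defining $\mathcal V$ says that these right sides satisfy every linear relation among the $w'_\mu$. So $y$ exists and is unique. By construction, $g(W)=F$.

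In the chart of $\tau^\circ$, the determinant $\det g$ is a nonzero constant times $\prod_{\mu\in\tau^\circ}z_\mu\prod_jp_j$. The form $dt/t$ has simple poles along the toric divisors. Therefore
$$\psi=t^{2m_*}\,\frac{dt}{t}\otimes(\det g)^{-1}$$
is a holomorphic isomorphism $\det T\hat Y\to\det\mathcal V$.

**The zero set of $W$.** Let $z\in Z$ and $p\neq0$. Then $F(z,p)\ne0$, while all $F_{d+j}=p_jf_j$ vanish. So some $z_\mu W_\mu$ is nonzero. Thus the matrix $(z_\mu\varphi_{j\mu})$ has rank $r$ along $Z$. In particular $\varphi$ is onto, and $\mathcal F$ is a bundle of rank $d-r$.

The same argument for the undeformed data shows that $(z_\mu\,\partial f_j/\partial z_\mu)$ has rank $r$ along $Z$. So $Z$ is smooth and transverse to all torus orbits. In particular, its intersection with the torus is dense.

Since $g(W)=F$, the section $W$ vanishes only where $p=0$. Its zero set is therefore $Z$. Along $Z$,
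$$dW(\dot z,\dot p)=(\dot p\,\varphi,\ df(\dot z)).$$
This is injective on the normal bundle, and the dual of its cokernel is $\mathcal F$. So (R3) applies.

A section $h$ of $\mathcal L_j$ gives a function $p_jh$ on $\hat Y$, with differential $h\,dp_j$ along $Z$. A local lift of $h$ through $\varphi$ lifts this differential to $\mathcal V^\vee$. Hence $[p_jh]$ is the image of $h$ under the connecting map of §2.3. In particular $[-x_i]=\kappa_i$.

**The form $\psi_Z$.** Over the torus of $X^\circ$, use the coordinates $t_1,\dots,t_{d+r}$ on $\hat Y$ and the fibre coordinates $(y,\omega_j)$ on $\mathcal V$. Let $e_1,\dots,e_{d+r}$ be the corresponding frame. Then $\det g=t^{m_*}$, so
$$\psi=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\wedge dt_{d+1}\wedge\dots\wedge dt_{d+r}\otimes e_1\wedge\dots\wedge e_{d+r}.$$
The map $dW$ sends the normal vector dual to $df_j$ to $e_{d+j}$, and sends $\partial/\partial t_{d+j}$ to $d'f_j$. Exchanging these two groups of $r$ vectors gives
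$$\psi_Z=(-1)^r\,\Omega\otimes\Omega'.$$
This proves that $\Omega\otimes\Omega'$ extends without zeros or poles.

**Conclusion.** Apply (R3), then (R1), then Lemma 2:
$$\int_ZP(\kappa)=(-1)^r\,\mathrm R_W\big(P(-x)\psi\big)=(-1)^d\,\mathrm R_F\Big(t^{2m_*}P(x)\frac{dt}t\Big)=(-1)^d\operatorname{Res}_F\big(t^{2m_*}P(x)\big).$$
Modulo $F_{d+j}$ we have $t_{d+j}\equiv\sum_{i\in I_j}x_i$. So one factor $t^{m_*}$ may be replaced by $\prod_j\sum_{i\in I_j}x_i$. Part (i) now gives the result. ∎

## 7. Mixed Jacobians: proof of Theorem C

We show that the residues of squarefree monomials form a cycle representing the fundamental class of the polytope. A related link between toric residues and topological degree is due to Soprounov [So]. The rescaling in the last step is taken from [K].

Put $\Pi=\operatorname{conv}(m_i)$. Let $\mathcal S$ be the full simplex on $\{1,\dots,N\}$, and let $\mathcal S_\partial$ be the subcomplex of sets lying in a facet of $\Pi$. The monomial $x^R=\prod_{i\in R}x_i$ lies in $I$ exactly when $R\notin\mathcal S_\partial$. Define the relative chain
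$$\zeta=\sum_{|R|=\ell,\ R\notin\mathcal S_\partial}\det B_R\,\operatorname{Res}_F(x^R)\,[R].$$
For $T\notin\mathcal S_\partial$ with $|T|=\ell-1$, the coefficient of $[T]$ in $\partial\zeta$ is
$$\operatorname{Res}_F\Big(x^T\sum_i\det(B_i\,|\,B_T)\,x_i\Big).$$
The inner sum is a linear combination of the $F_k$, and $x^T\in I$. So this coefficient is zero, and $\zeta$ is a relative cycle.

Under the linear map $|\mathcal S|\to\Pi$, the preimage of $\partial\Pi$ is $|\mathcal S_\partial|$. The triangulation $\mathcal T$ gives a section of this map, and the fibres are convex. So it is a homotopy equivalence of pairs. Hence, for some constant $c$,
$$[\zeta]=c\sum_\tau\operatorname{sgn}(\det A_\tau)[\tau]\quad\text{in }H_{\ell-1}(\mathcal S,\mathcal S_\partial;\mathbb C).$$

The cochain $R\mapsto\det A'_R$ vanishes on $\mathcal S_\partial$. Its coboundary consists of maximal minors of $A'$ with a row of ones adjoined, and these vanish by hypothesis. So it is a relative cocycle. Pairing it with $\zeta$ and using Cauchy–Binet gives the first formula of Theorem C, with an extra factor $c$ on the right. For $A'=A$, the left side is $\operatorname{Res}_F(J_F)=\sum_\tau|\det A_\tau|$. So $c=1$.

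For a Cayley polytope, obtain $A'$ by multiplying the columns of $A$ that belong to $\Delta_j$ by $\gamma_j\ne0$. Both hypotheses on $A'$ hold, and the left side is $\sum_k\gamma^k\operatorname{Res}_F(J_F^k)$. Comparing coefficients gives
$$\operatorname{Res}_F(J_F^k)=\sum_{\tau\text{ of type }k}|\det A_\tau|,$$
where type $k$ means that $\tau$ has $k_j$ vertices in $\Delta_j$ for each $j$.

Slice $C$ by setting the last $r$ coordinates equal to $\lambda_1,\dots,\lambda_r>0$. The slice is $\sum\lambda_j\Delta_j$. A cone of type $k$ meets it in a set of volume
$$|\det A_\tau|\prod_j\frac{\lambda_j^{k_j-1}}{(k_j-1)!}.$$
By Minkowski's formula, the coefficient of $\prod_j\lambda_j^{k_j-1}/(k_j-1)!$ in $\operatorname{vol}(\sum\lambda_j\Delta_j)$ is $d!\,V(\Delta_1[k_1-1],\dots,\Delta_r[k_r-1])$. ∎
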